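# Symmetries and Coincidences of the Fusion Rules of Extended Current Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all automorphisms of the fusion rules of $SU(n)_k/Z_m$, for all $n$ and $m$ and every level at which all simple currents have integer spin. The fixed point fields carry an action of iterated wreath products of symmetric groups. Except in four models, the remaining automorphisms come from simple currents, conjugation and level-rank duality. We also prove that the fusion rules determine $n$, $k$ and $m$, apart from the single coincidence of $SU(2)_{16}/Z_2$ with $SU(3)_6/Z_3$.

## 1 Introduction

A classification of rational conformal field theories by their fusion rules must say when two theories have the same rules, and in how many ways. We answer both questions for the models $SU(n)_k/Z_m$ of Baver and Gepner [BG], where

$$k=nr,\qquad r\ge1,\qquad r\text{ even if }n\text{ is even},\qquad m\mid n,\quad m\ge2. \tag{1.1}$$

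We denote such a model by $(n,k,m)$.

Baver and Gepner computed fusion rules from an ansatz for $S$ that is symmetric in the split fields. They noticed that $(2,16,2)$ and $(3,6,3)$ have the same rules. Fuchs, Schellekens and Schweigert [FSS], following [SY], conjectured $S$ for general simple current extensions. They also pointed out the cyclic symmetry of the split fields, and cases where it enlarges to all permutations [FSS, §5.5]. Gannon [G] classified the automorphisms and isomorphisms of the unextended fusion rings. Edie-Michell [EM] classified the braided autoequivalences of the extended theories. Here we assume no compatibility with the braiding, the associator or the conformal weights, and in general we find much larger groups.

Put $h=n+k$ and $[j]=\sin(\pi j/h)/\sin(\pi/h)$. An integrable weight $\lambda$ has affine Dynkin labels $b_0,\dots,b_{n-1}$ with sum $k$. Its coordinates $\lambda_1\ge\dots\ge\lambda_n$ have sum zero and satisfy $b_i=\lambda_i-\lambda_{i+1}$. Its quantum dimension is $D(\lambda)$, and $t(\lambda)=\sum ib_i \bmod n$. We write $\omega_j$ for the fundamental weights, with $\omega_n=0$. We put $V=\omega_1$ and $R=r\rho$, and write $\theta$ for the adjoint. The simple current $J$ rotates the labels:

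$$J\lambda=(\lambda_n+k-r,\ \lambda_1-r,\dots,\lambda_{n-1}-r). \tag{1.2}$$

The algebra is extended by $Z=\langle J^{n/m}\rangle$. We use the following standard facts [KO, M, CKM]. The primary fields are the simple local modules over $A=\bigoplus_{z\in Z}z$, and they form a modular category. Call $\lambda$ a *singlet* if $m\mid t(\lambda)$, and let $s_\lambda$ be the order of its stabilizer in $Z$. Each $Z$-orbit of singlets gives fields $\phi_{\lambda,a}$, $a\in\mathbb Z/s_\lambda$, of dimension $D(\lambda)/s_\lambda$. The shift $a\to a+1$ is a braided autoequivalence. The map $\Phi(\lambda)=\sum_a\phi_{\lambda,a}$ respects fusion.

For $X=\phi_{\mu,a}$ define $x(X)=x(\mu)$ by $x_l=\exp(-2\pi i(\mu+\rho)_l/h)$. For a singlet $\eta$ with Weyl character $\chi_\eta$ one has

$$S_{\Phi(\eta),X}/S_{0,X}=\chi_\eta(x(X)). \tag{1.3}$$

The set $x(\mu)$ determines $\mu$, and $J$ multiplies it by a primitive $n$-th root of unity. Its elementary symmetric functions and power sums are denoted $e_j$ and $p_j$. Note that $e_{n-j}=\bar e_j$.

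An *isomorphism* is a bijection of primary fields that preserves the fusion coefficients. Four kinds of automorphism will occur.

- Let $W_m$ be the group of permutations $w$ of $\mathbb Z/m$ that preserve congruence modulo every divisor of $m$. It acts by $\phi_{\lambda,a}\mapsto\phi_{\lambda,wa}$, with the labelling of Section 2. In terms of symmetric groups,
$$W_m=\prod_{p^e\|m}\underbrace{\mathfrak S_p\wr\dots\wr\mathfrak S_p}_{e},\qquad |W_m|=\prod_{p^e\|m}(p!)^{(p^e-1)/(p-1)}.$$
- The simple current automorphism $\Sigma X=J^{t(X)/m}X$ has order $n/m$.
- Charge conjugation $CX=X^*$ commutes with every automorphism.
- For $k=n=m$, transposition of Young diagrams gives an involution $\tau$.

**Theorem.** *(a) With four exceptions, the automorphism group of the fusion rules of the model (1.1) is*

$$W_m\times\langle\Sigma\rangle\times\langle C\rangle\times\langle\tau\rangle. \tag{1.4}$$

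*The factor $\langle C\rangle$ is omitted if $n=2$ or $(n,k)=(3,3),(3,6)$. The factor $\langle\tau\rangle$ is present only if $k=n=m\ge5$. The exceptions are:*

| model | $(2,16,2)$ | $(3,9,3)$ | $(4,8,4)$ | $(5,5,5)$ |
|---|---|---|---|---|
| group | $\mathfrak S_3$ | $\mathfrak S_4\times Z_2$ | $\mathfrak S_4\times Z_2$ | $\mathfrak S_6\times Z_2$ |

*(b) The only two distinct models (1.1) with isomorphic fusion rules are $(2,16,2)$ and $(3,6,3)$.*

For example, $SU(9)_9/Z_9$ has $5184$ fusion rule automorphisms, but only $18$ braided autoequivalences.

## 2 The modular matrix and the fixed point fields

Let $d\mid m$. A weight is fixed by $Z_d\subset Z$ when its labels have period $n/d$. One period is then a weight $\hat\lambda$ of $SU(n/d)_{k/d}$, which is the trivial theory if $d=n$. Let $S^{(d)}$ and $T^{(d)}$ be the modular matrices of that theory. Let $0_d$ be the weight with $\hat\lambda=0$. It is a singlet with stabilizer $Z_d$.

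The coordinates of $\lambda+\rho$ are $(\hat\lambda+\hat\rho)_i+\frac hd(\frac{d-1}2-l)$ with $0\le l<d$. Together with (1.1), this gives

$$t(\lambda)=d\,t(\hat\lambda),\qquad \prod_i(1+x_i(\lambda)y)=\prod_i(1+x_i(\hat\lambda)y^d),\qquad T_\lambda=e^{2\pi i\delta_d}\,T^{(d)}_{\hat\lambda}, \tag{2.1}$$

where $\delta_d=nk(d^2-1)/24d^2$. Let $c_d(a)$ be the sum of the $a$-th powers of the primitive $d$-th roots of unity.

**Proposition 1.** *The split fields can be labelled so that*

$$S_{\phi_{\lambda,a},\phi_{\mu,a'}}=\frac m{s_\lambda s_\mu}\sum_{d\mid\gcd(s_\lambda,s_\mu)}c_d(a-a')\,e^{-6\pi i\delta_d}\,S^{(d)}_{\hat\lambda\hat\mu}. \tag{2.2}$$

This is the $SU(n)$ case of the formula of [FSS]. We include a derivation because it is a conjecture there, and we need its exact phases.

*Proof.* We use all simple $A$-modules, so $\lambda$ need not be a singlet. The module $\phi_{\lambda,a}$ is the sum of the weights in $Z\lambda$, with a $Z$-equivariant structure. It is obtained from a reference module $\phi_{\lambda,0}$ by twisting with a character of $Z$. Identify $Z$ with the $m$-th roots of unity. Module maps are the $Z$-invariant maps, so the multiplicity of $\phi_{\nu,a'}$ in $\eta\otimes\phi_{\lambda,a}$ is

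$$\frac1m\sum_z z^{a-a'}\sum_{\lambda'\in Z\lambda,\ \nu'\in Z\nu}M^z_\eta(\nu',\lambda'). \tag{2.3}$$

Here $z$ runs over the common stabilizer of $\lambda$ and $\nu$. The number $M^z_\eta(\nu',\lambda')$ is the trace of $z$ on $\mathrm{Hom}(\eta\otimes\lambda',\nu')$, computed with the reference modules.

Fix $z$ of order $d$. Let $K_z$ be spanned by the vectors $v_\lambda=s_\lambda^{-1/2}\sum_az^{-a}\phi_{\lambda,a}$ with $z\lambda=\lambda$. Identify $v_\lambda$ with the normalized sum over the orbit $Z\lambda$. By (2.3), $\eta$ then acts on $K_z$ by $M^z_\eta$. By the Pieri rule, $M^z_{\omega_j}=0$ unless $d\mid j$. Also, $M_j:=M^z_{\omega_{dj}}$ is the fusion matrix $\hat N_j$ of $\hat\omega_j$ with each entry $1$ replaced by some $d$-th root of unity.

*Removing these phases.* Since $S$ commutes with the shift, it preserves the singlet part $K_z^0$ of $K_z$. By (1.3), each singlet $\eta$ acts on $u=S^{-1}v_{0_d}$ by $\chi_\eta(x(0_d))$. Put $\kappa_j=e_{dj}(x(0_d))$. By (2.1), this is the quantum dimension of $\hat\omega_j$. Thus $M_1^{m/d}u=\kappa_1^{m/d}u$, and

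$$\tilde u=\sum_{i=0}^{m/d-1}\kappa_1^{-i}M_1^iu$$

satisfies $M_1\tilde u=\kappa_1\tilde u$. It is nonzero because its terms have different $t \bmod m$.

Entrywise we have $\kappa_1|\tilde u|\le\hat N_1|\tilde u|$. The matrix $\hat N_1$ is irreducible with Perron–Frobenius eigenvalue $\kappa_1$, so equality holds. Hence $|\tilde u|$ is its positive eigenvector, and each nonzero $M_1(\nu,\lambda)$ is the phase of $\tilde u_\nu/\tilde u_\lambda$. Up to a common factor, the phases of $\tilde u$ are therefore powers of $z$. They are constant on $Z$-orbits, so we can absorb them into the reference modules. Then $\tilde u>0$ and $M_1=\hat N_1$.

When $m/d$ divides $i+j$, the operator $M_jM_1^i$ comes from singlets and acts on $\tilde u$ by $\kappa_j\kappa_1^i$. So $M_j\tilde u=\kappa_j\tilde u=\hat N_j\tilde u$. Since $\tilde u>0$, this forces $M_j=\hat N_j$. In other words, $Z_d$ acts trivially on $\mathrm{Hom}(\omega_{dj}\otimes\lambda,\nu)$ for all $Z_d$-fixed $\lambda,\nu$.

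*Compatibility.* This condition involves only the origins of the labels $a$ modulo $d$, and a common shift does not affect it. Suppose $d\mid d'$. The choices for $d$ and for $d'$ both make $Z_d$ act trivially along the connected graph of $\omega_{d'}$ on the $Z_{d'}$-fixed weights. On these weights they therefore differ by a constant modulo $d$. After common shifts, the choices for $p,p^2,\dots$ agree for each prime $p$. The Chinese remainder theorem then gives one labelling valid for all $d$.

*The matrix.* By (2.1), $S^{(d)}$ preserves $K_z^0$. The vectors $S^{-1}v_\mu$ and $(S^{(d)})^{-1}v_\mu$ now have the same eigenvalue $\chi_\eta(x(\mu))$ for every singlet $\eta$. These eigenvalues separate the $Z$-orbits. Hence $S=\Gamma_zS^{(d)}$ on $K_z^0$, with $\Gamma_z$ diagonal. Symmetry of $S$ gives $\Gamma_zS^{(d)}=S^{(d)}\Gamma_{1/z}$. The column of $0_d$ has no zeros, so $\Gamma_z$ is a scalar. The relation $(ST)^3=S^2$ in both theories gives $\Gamma_z=e^{-6\pi i\delta_d}$. Finally, $S^{(d)}$ has entries $mS^{(d)}_{\hat\lambda\hat\mu}/\sqrt{s_\lambda s_\mu}$ in the basis $v_\lambda$. Summing over $z$ gives (2.2). ∎

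Since $c_d(a)$ depends only on $\gcd(a,d)$, the group $W_m$ preserves $S$ and $T$. By the Verlinde formula it preserves the fusion rules. It acts faithfully because $s_R=m$.

For $k=n=m$, which forces $n$ odd, define $\tau\phi_{\lambda,a}=\phi_{\lambda^T,a}$. View $\lambda+\rho$ as $n$ beads on a circle of $h$ sites. Transposition exchanges beads with empty sites and reflects the circle. It therefore preserves $s_\lambda$ and commutes with $\lambda\mapsto\hat\lambda$ on orbits. Level-rank duality [ABI] states that the Kac–Peterson matrix of $SU(N)_N$ satisfies $S_{\lambda^T\mu^T}=\bar S_{\lambda\mu}$ on the root lattice. For odd $d$ we have $e^{-6\pi i\delta_d}=1$. Thus (2.2) gives $S_{\tau X,\tau Y}=\bar S_{XY}$, and $\tau$ is an automorphism.

We shall use a device from [G, Lemma 2.2]. The columns of $S$ are the joint unit eigenvectors of the fusion matrices with positive vacuum entry. So every isomorphism $\pi$ has a *partner* $\pi'$ with

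$$S_{\pi X,\pi'Y}=S_{XY}. \tag{2.4}$$

Only the vacuum column is positive, so $\pi'$ preserves the vacuum. Since $S$ is symmetric, $\pi'$ is also an isomorphism, with partner $\pi$. The partner of $C$ is $C$. By (1.3), if an automorphism $\pi$ fixes $\Phi(\eta)$, then $\pi'$ preserves the function $\chi_\eta(x(X))$.

**Proposition 2.** *An automorphism that fixes every $\Phi(\lambda)$ lies in $W_m$.*

*Proof.* The partner also fixes every $\Phi(\lambda)$, because singlet characters separate orbits. So $\pi$ and $\pi'$ act by permutations $\pi_\lambda,\pi'_\lambda$ of the labels $a$. We claim that for each prime power $d=p^j\mid m$ there is a permutation $w_d$ of $\mathbb Z/d$ such that $\pi_\lambda a\equiv\pi'_\lambda a\equiv w_da \pmod d$ whenever $d\mid s_\lambda$.

Use induction on $j$, and put $\mu=0_d$ in (2.2). The result is a nonzero multiple of the indicator of $a\equiv a'\pmod d$, plus multiples of the indicators modulo lower powers of $p$. The latter are preserved by induction. By (2.4), $a\equiv a'$ if and only if $\pi_\lambda a\equiv\pi'_{0_d}a'$ modulo $d$. Take $w_d=\pi'_{0_d}$. Setting $\lambda=0_d$ gives $\pi_{0_d}=w_d$, and exchanging $\pi$ with $\pi'$ completes the induction. The $w_d$ are compatible and define an element of $W_m$. ∎

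### 2.1 Example: the fields over $R$ for $m=n$

The block of $S$ on the fields $\phi_{R,a}$ has eigenvalues $e^{-6\pi i\delta_d}S^{(d)}_{\hat R\hat R}$, $d\mid n$. For an odd prime $n$ this gives Eq. (2.18) of [BG]. An ansatz symmetric in all $n$ fields makes the eigenvalues with $d>1$ equal. But their modulus is $1$ for $d=n$ and less than $1$ for $d<n$. That ansatz therefore fails for every composite $n$, and $W_n$ takes the place of $\mathfrak S_n$.

## 3 Automorphisms of $SU(n)_{nr}/Z_n$

We prove the lemmas for all $m$, since Section 4 needs them too. The following ten models are called *small* and are treated in Section 5:

$$(2,k,2)\text{ with }k\le16,\qquad(3,k,3)\text{ with }k\le9,\qquad(4,8,2),\quad(4,8,4),\quad(5,5,5).$$

The other models are *generic*. They satisfy $r(n-1)\ge6$.

Write a weight with $t=0$ as $(\alpha|\beta)=(\alpha_1,\alpha_2,\dots,-\beta_2,-\beta_1)$. The diagrams $\alpha$ and $\beta$ have the same number of boxes, which we call the *size* $|\lambda|=\frac12\sum|\lambda_i|$. By (1.2), $J$ is an isometry for this norm. Hence

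$$|\lambda|+|J^c\lambda|\ge|J^c0|=rc(n-c),\qquad0<c<n. \tag{3.1}$$

For $r(n-1)\ge6$, the weights of size at most $2$ therefore lie in distinct free $J$-orbits. They are the constituents of

$$\theta^2=1+2\theta+(2|2)+(11|11)+(2|11)+(11|2). \tag{3.2}$$

For $n=3$ the term $(11|11)$ is absent. For $n=2$ the right side is $1+\theta+(2|2)$.

**Lemma 3.** *In a generic model, the only fields with $t=0$ and dimension at most $D(\theta)$ are the simple currents $\Phi(J^c0)$ and the fields $\Phi(J^c\theta)$.*

The proof is in the Appendix.

Outside $(2,4,2)$ and $(3,3,3)$, the fields with $t=0$ are exactly those occurring in products of factors $XX^*$. Indeed, $\Phi(\theta)$ is a single field contained in its square, and its powers contain every field with $t=0$. In a generic model, $\Phi(\theta)$ is the only field $X=\Phi(J^c\theta)$ contained in $XX^*$, by (3.1). So **every isomorphism between generic models preserves $\Phi(\theta)$.** For $n=2$, $\theta$ generates all singlets, and Proposition 2 gives the group $W_2$.

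From now on let $n\ge3$ and $r(n-1)\ge6$. This includes $(3,9,3)$ and $(4,8,m)$, and it implies $h\ge12$. Call $\pi$ *normalized* if it fixes $\Phi(\lambda)$ whenever $|\lambda|\le2$. In (3.2), only $(2|11)$ and $(11|2)$ fail to be self-conjugate. Also, for $n\ge4$,

$$D(2|2)-D(11|11)=[n]^2\big([n+1]^2-[n-1]^2\big)/[2]^2,$$

which vanishes only for $r=1$. So if $\pi$ fixes $\Phi(\theta)$, then $\pi$ or $C\pi$ is normalized, unless $r=1$ and $\pi$ exchanges $(2|2)$ with $(11|11)$. For $m=n$, composing with $\tau$ undoes this exchange.

Define $j_0$ as follows:

- $j_0=n-1$ if $m<n$ or $r\ge3$;
- $j_0=n-2$ if $m=n$ and $r=2$;
- $j_0$ is whichever of $(n\pm1)/2$ is odd, if $m=n$ and $r=1$.

**Lemma 4.** *A normalized $\pi$ fixes $\Phi(\lambda)$ whenever $|\lambda|\le j_0$.*

*Proof.* Let $3\le j\le j_0$, and assume the claim for sizes below $j$. Let $P(\lambda)$ be the set of weights obtained from $\lambda=(\alpha|\beta)$ by removing one box from each diagram. For $|\lambda|\ge3$ this set determines $\lambda$. Indeed, a diagram with several removable boxes is the union of its predecessors, and a rectangle with at least three boxes is determined by its single predecessor.

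Let $X$ lie over a $Z$-orbit whose least size is $j$. By induction, so does $\pi X$. By the Pieri rule,

$$\{\nu:\ |\nu|=j-1,\ X\subset\Phi(\theta)\Phi(\nu)\}=\bigcup P(\lambda), \tag{3.3}$$

where $\lambda$ runs over the weights of size $j$ in the orbit. The left side is the same for $X$ and $\pi X$. It suffices to show that it determines the orbit.

Put $L=r\frac nm(n-\frac nm)$. If $2j_0<L$, then by (3.1) the union has one term, and we are done. For $m=n$ and $r\ge2$ this inequality is immediate. For $m<n$ and $r\ge2$ we have $n\ge4$ and $L\ge4(n-2)>2(n-1)$. For $m<n$ and $r=1$ we have $n\ge9$ and $L\ge3(n-3)>2(n-1)$.

There remains $m=n\ge7$ with $r=1$. Here $2j\le n+1<2(n-2)$. By (3.1), the orbit has either one weight of size $j$, or two of the form $\lambda$ and $J\lambda$. Let $\ell$ count the rows of a diagram, and put $g(\alpha|\beta)=\alpha_1+\ell(\beta)$. On any $P(\lambda)$, the values of $g$ are consecutive integers between $g(\lambda)-2$ and $g(\lambda)$.

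Suppose there are two weights, with $\lambda=(\alpha|\beta)$. By (1.2), the equality $|J\lambda|=|\lambda|$ gives $\ell(\alpha)+\beta_1=n-1$ and $g(J\lambda)=n-1$. Each of $\alpha_1+\ell(\alpha)$ and $\beta_1+\ell(\beta)$ is at most $j+1$, and $j_0\le n-4$. So

$$g(\lambda)\le2j+3-n\le n-5.$$

Thus the values of $g$ on (3.3) have a gap exactly when there are two weights, and the gap separates $P(\lambda)$ from $P(J\lambda)$. The orbit is again determined. ∎

Call a field *regular* if $e_1\ne0$. Its weight then has trivial stabilizer in $\langle J\rangle$, so the field is not split.

**Lemma 5.** *Let $\pi$ be normalized and $X$ regular. Put $x=x(X)$, $x'=x(\pi'X)$ and $u=e_1(x')/e_1(x)$. Then $x'=ux$ as sets. In particular, $X$ and $\pi'X$ lie over the same $J$-orbit.*

*Proof.* The constituents of $\omega_j\otimes V^{*\otimes j}$ have size at most $j$. By Lemma 4, $\pi'$ preserves $e_j\bar e_1^{\,j}$ for $j\le j_0$. Therefore $|u|=1$ and

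$$e_j(x')=u^je_j(x),\qquad j\le j_0. \tag{3.4}$$

*Case $j_0=n-1$.* The relation $e_{n-1}=\bar e_1$ gives $u^n=1$. So $x'$ and $ux$ have the same symmetric functions.

*Case $m=n$, $r=2$.* Again it suffices to prove $u^n=1$. If $e_2(x)\ne0$, this follows from $e_{n-2}=\bar e_2$. So the partner of a normalized automorphism fixes every field with $e_1e_2\ne0$.

For the self-conjugate field $\Phi(n\omega_1)$ we have, up to phases,

$$e_1=[n-1]-1,\qquad e_2=[n-1]\big([n-2]/[2]-1\big).$$

Both are nonzero for $n\ge5$. The model is then generic, so $\pi'$ or $C\pi'$ is normalized. It follows that $\pi$ fixes $\Phi(n\omega_1)$. For $n=4$ the same fact is checked directly in Section 5.2. All other constituents of $V^{\otimes n}$ have size at most $n-2$. Hence $\pi$ fixes $\Phi(V^{\otimes n})$, and $\pi'$ preserves $e_1^n$. This gives $u^n=1$.

*Case $m=n$, $r=1$.* Now $n$ is odd, $h=2n$, and $x,x'$ consist of powers of $\zeta=e^{2\pi i/h}$. The integer $q=j_0\ge3$ is prime to $h$. Let $\sigma$ be the Galois automorphism $\zeta\mapsto\zeta^q$. By (3.4) and Newton's identities,

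$$\sigma(u)=p_q(x')/p_q(x)=u^q.$$

Iterating shows that $u$ is a root of unity. Since $u\in\mathbb Q(\zeta)$ and $h$ is even, $u^h=1$.

Let $f:\mathbb Z/h\to\{0,\pm1\}$ be the difference of the indicator functions of $x'$ and $ux$. Its Fourier coefficients $p_j(x')-p_j(ux)$ vanish for $0\le j\le q$. By Galois conjugation they vanish whenever $\gcd(j,h)\le q$. The only possible proper divisors of $h$ above $q$ are $h/2$ and $h/3$. So

$$f(l)=(-1)^l\epsilon+B(l),$$

where $B$ has period $3$ and mean zero, and $B=0$ unless $3\mid n$. Both $2\epsilon=f(0)-f(3)$ and $3\epsilon=f(0)+f(2)+f(4)$ are integers. Hence $\epsilon$ and $B$ are integer valued.

If $\epsilon\ne0$, then $B=0$ and $ux$ is a regular $n$-gon, contradicting $e_1\ne0$. If $\epsilon=0$ and $B\neq0$, then $x'$ arises from $ux$ by replacing one coset of $\langle\zeta^3\rangle$ with another. This multiplies the product of the elements by a primitive cube root of unity. But the two products are $1$ and $u^n=\pm1$. Hence $f=0$. ∎

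**Lemma 6.** *If $\pi$ and $\pi'$ fix all regular fields, then $\pi\in W_m$.*

*Proof.* Let $X$ have $e_1=0$. Then so does $\pi X$. By (2.4), $S_{\pi X,Y}=S_{XY}$ for every regular $Y$. Since $1+\chi_\theta=|e_1|^2$, it follows that

$$(1+\Phi(\theta))\,\pi X=(1+\Phi(\theta))\,X.$$

The right side contains $X$, and $1+\theta=V\otimes V^*$. So there are weights $\mu,\mu'$ in the orbits of $X,\pi X$ such that $V\otimes\mu$ and $V\otimes\mu'$ share a constituent $\nu$. Up to overall phases, $x(\mu)$ arises from $x(\nu)$ by multiplying one entry $x_i$ by $\zeta=e^{2\pi i/h}$, and $x(\mu')$ by multiplying one entry $x_j$. Both have $e_1=0$, so

$$(\zeta-1)x_i=-e_1(x(\nu))=(\zeta-1)x_j.$$

Thus $i=j$ and $\mu=\mu'$. Proposition 2 now applies. ∎

Adding or removing a box moves one $x_i$ by one step, apart from an overall phase. A weight reached from $0$ in $N$ such moves therefore satisfies

$$|e_1|\ge[n]-2N\sin(\pi/h). \tag{3.5}$$

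We have $[n]\ge[3]>2.7>8\sin(\pi/12)$, so all weights of size at most $2$ are regular.

Now let $m=n$ and let $\pi$ be normalized. By Lemma 5, $\pi'$ fixes all regular fields, so it too is normalized. Applying Lemma 5 to $\pi'$ shows that $\pi$ fixes all regular fields. By Lemma 6, $\pi\in W_n$. This proves (1.4) for the generic models with $m=n$. For $(3,9,3)$ and $(4,8,4)$ it shows that the stabilizer of $\Phi(\theta)$ is $W_n\times\langle C\rangle$.

## 4 Generalization to arbitrary $m$

Let $m<n$. Then (1.1) gives $k>2m+2$ and $h\ge6m$. Every automorphism fixes $\Phi(\theta)$. This was shown above for generic models, and is shown in Section 5.2 for $(4,8,2)$.

**There is no transposition.** Suppose that $r=1$ and that $\pi$ exchanges $(2|2)$ with $(11|11)$. Let $0<j<n/m$. The weight $\omega_{jm}$ has $|e_1|\ge[n+1]-1>0$, and $\pi$ preserves $|e_1|$. So $\pi\Phi(\omega_{jm})=\Phi(\mu)$ is not split.

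The product $\omega_{jm}\otimes\omega_{jm}^*$ is a sum of distinct weights $(1^i|1^i)$. By (3.1), its image under $\Phi$ contains $\Phi(\theta)$ once and does not contain $\Phi(2|2)$. Hence $\mu\otimes\mu^*$ contains $\theta$ at most once and does not contain $(11|11)$. Then $V\otimes\mu$ and $\omega_2\otimes\mu$ each have at most two constituents. By the Pieri rule, $\mu$ has two nonzero labels and they are adjacent. So $\mu$ is a $J$-translate of a one-row diagram $v\omega_1$.

Since $k=n$, we have $D(v\omega_1)=D(\omega_v)$. For $j=1$ this gives $v=m$ or $v=n-m$. After composing with $C$ if necessary, $\pi\Phi(\omega_m)=\Phi(J^c(m\omega_1))$ for some $c$. For $(j+1)m\le n$, the only $J$-translate of a one-row diagram in $m\omega_1\otimes jm\omega_1$ is $(j+1)m\omega_1$ itself. As $\omega_{(j+1)m}\subset\omega_m\otimes\omega_{jm}$, induction gives

$$\pi\Phi(\omega_{jm})=\Phi\big(J^{jc}(jm\omega_1)\big),\qquad j\le n/m.$$

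At $j=n/m$ this reads $1=\Phi(J0)$, which is false for $m<n$. So $\pi$ or $C\pi$ is always normalized.

**Normalized automorphisms.** Let $\pi$ be normalized. Its partner permutes the constituents of (3.2), and by Lemma 5 it preserves their $J$-orbits. So $\pi'$ is normalized. By Lemma 5 again, $\pi$ preserves the $J$-orbit of every regular field. By (3.5), all diagrams with $m$ boxes are regular. After composing with a power of $\Sigma$, we may assume that $\pi$ fixes $\Phi(\omega_m)$.

Suppose that $\pi$ fixes $\Phi(\gamma)$, where $\gamma$ has $m$ boxes. Let $\gamma'$ be obtained from $\gamma$ by moving one box, so that $\gamma'\subset\theta\otimes\gamma$. Then $\pi\Phi(\gamma')=\Phi(J^c\gamma')$, where $c$ can be chosen with $J^c\gamma'\subset\theta\otimes\gamma$. The label $b_0$ of $J^c\gamma'$ is thus at least $k-m-2>m$. All labels of $\gamma'$ other than $b_0$ are at most $m$, so $J^c=1$.

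By induction, $\pi$ fixes $\Phi(V^{\otimes m})$. Hence $u^m=1$ in Lemma 5, and $\pi'$ fixes all regular fields. In particular $\pi'$ fixes $\Phi(\omega_m)$, so the same argument shows that $\pi$ fixes all regular fields. By Lemma 6, $\pi\in W_m$.

The factors in (1.4) commute by their definitions. They are independent, because (3.2) detects $C$ and $\tau$, and $\Phi(\omega_m)$ detects $\Sigma$. This proves part (a) for all generic models and for $(4,8,2)$.

## 5 Low levels and coincidences

We use the following results of [EM]. Each of $(3,9,3)$, $(4,8,4)$ and $(5,5,5)$ has a braided autoequivalence that moves $\Phi(\theta)$. For $(4,8,4)$, the braided autoequivalences form the group $\mathfrak S_4$. The dimensions below follow from the Weyl formula and the Appendix.

### 5.1 Examples: $SU(2)$ and $SU(3)$

The models $(2,4,2)$ and $(3,3,3)$ have the fusion rules of $Z_3$ and $Z_2\times Z_2$. Their groups are $W_2$ and $W_3$.

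The next three models have these dimensions:

| model | unsplit fields | each split field |
|---|---|---|
| $(2,8,2)$ | $1,\ 2.62$ | $1.62$ |
| $(2,12,2)$ | $1,\ 2.80,\ 4.05$ | $2.25$ |
| $(3,6,3)$ | $1,\ 4.41,\ 5.41$ | $2.88$ |

In each case the group is therefore $W_m$. The model $(2,16,2)$ has the same fusion rules as $(3,6,3)$ [BG], so its group is $\mathfrak S_3$.

In $(3,9,3)$ the least dimension above $1$ is $6.46$. It is attained by the four self-conjugate fields $\Phi(\theta),\phi_{R,a}$ and by the conjugate pair $\Phi(3\omega_1),\Phi(3\omega_2)$. This gives a homomorphism to $\mathfrak S_4\times Z_2$. It is injective on the stabilizer $W_3\times\langle C\rangle$ of $\Phi(\theta)$, and hence injective. Since $\Phi(\theta)$ can be moved, its orbit has four elements, and the homomorphism is onto.

### 5.2 Example: $SU(4)_8$

Here

$$D(\theta)=D(4\omega_1)=\tfrac12D(4\omega_2)=\tfrac18D(R)=5+3\sqrt3,\qquad D(2\omega_2)>D(\theta).$$

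For $m=2$, the least dimension above $1$ belongs to $\Phi(\omega_2)$ and $\Phi(J\omega_2)$ alone. Both satisfy $XX^*=1+\Phi(\theta)+\Phi(2\omega_2)$. So every automorphism fixes $\Phi(\theta)$, as was used in Section 4.

For $m=4$, the fields of dimension $D(\theta)$ are $\Phi(\theta)$, $\Phi(4\omega_1)$ and the two fields $\phi_{4\omega_2,a}$. Of the last three, only $\Phi(4\omega_1)$ occurs in $\Phi(\theta)^3$. So it is fixed whenever $\Phi(\theta)$ is, as was used in Lemma 5.

The field $X=\Phi(4\omega_1)$ does not occur in $XX^*=\sum_{i=0}^4\Phi(i|i)$, so it is not an image of $\Phi(\theta)$. The group therefore has order at most $3\cdot16=48$. The braided group $\mathfrak S_4$ acts faithfully on the fields. Indeed, each of its nontrivial normal subgroups contains the square of the shift, which acts nontrivially. The element $C$ is central and nontrivial, so it lies outside this $\mathfrak S_4$. Hence the group is $\mathfrak S_4\times Z_2$.

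### 5.3 Example: $SU(5)_5/Z_5$

There are ten fields. Besides the vacuum, $\Phi(\theta)$ and the five fields $\phi_{R,a}$ have dimension $9.47$. The fields $\Phi(2|2)$ and $\Phi(11|11)$ have dimension $16.94$, and $\Phi(2|11)$ has dimension $17.94$. So the group lies in $\mathfrak S_6\times Z_2$. It contains $W_5=\mathfrak S_5$, the generator $\tau$ of $Z_2$, and an element that moves $\Phi(\theta)$. It is therefore all of $\mathfrak S_6\times Z_2$. This completes part (a).

### 5.4 Proof of part (b)

An isomorphism between generic models preserves $\Phi(\theta)$. The number of terms in (3.2) distinguishes $n=2$, $n=3$ and $n\ge4$. We have $D(\theta)=[n]^2-1$, and for $n\ge3$ also $D(2|11)/D(\theta)=[n]^2/[2]^2-1$. So $[2]$ and $[n]$ are determined. They give $h$, and then $n$, because $n\le h/2$. The number $n/m$ of simple currents gives $m$.

Only $(2,4,2)$ and $(3,3,3)$ have all dimensions equal to $1$, and they have different numbers of fields. In the other models, consider the least dimension above $1$ among the fields with $t=0$. In a generic model it is attained on a single simple current orbit, by Lemma 3. In each of the eight remaining small models it is attained on several orbits. Its values there are:

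| $(2,8,2)$ | $(2,12,2)$ | $(2,16,2)$, $(3,6,3)$ | $(3,9,3)$ | $(5,5,5)$ | $(4,8,2)$, $(4,8,4)$ |
|---|---|---|---|---|---|
| $1.62$ | $2.25$ | $2.88$ | $6.46$ | $9.47$ | $10.20$ |

The last two models have different numbers of simple currents. ∎

### 5.5 Modular invariants

Take a generic model with $m=n\ge3$. A permutation commuting with $S$ and $T$ is an automorphism of the fusion rules. Those involving $\tau$ do not preserve $T$, because the conformal weights of $(2|2)$ and $(11|11)$ differ by $2/n$. So the permutation invariants are exactly the $2|W_n|$ elements of $W_n\times\langle C\rangle$.

By [EM], the braided autoequivalences form a dihedral group of order $2n$. For prime $n$, at most a fraction $1/(n-1)!$ of the permutation invariants is therefore induced by an autoequivalence.

The invariant $C$ is never induced. An autoequivalence inducing it would not be a shift, so it would invert the shift, whereas $C$ commutes with the shift. By Davydov's criterion [D], the diagonal invariant of these extended algebras is unphysical. This cannot be seen in the $SU(n)$ characters, which do not distinguish the split fields.

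## Appendix: proof of Lemma 3

We use $[j]=[h-j]$, and that $[j]$ increases with $j$ up to $h/2$. For $i>j$, the ratio $[i]/[j]$ increases with $h$ towards $i/j$. The use of concavity below follows [G, EM].

If $\lambda$ has $g$ nonzero labels, its beads form $g$ blocks, and those labels are the lengths of the gaps. By the Weyl formula, $\log D$ is strictly concave in the labels. Exchanging beads with empty sites preserves $D$ [ABI]. So $\log D$ is also strictly concave in the block lengths.

Moving length between two gaps until one closes lowers $D$ in at least one direction. At fixed $g$, a minimum requires all gaps but one, and all blocks but one, to have length $1$. So among weights with at least $g$ nonzero labels, $D$ is minimal only on $J$-translates of weights

$$\omega_1+\dots+\omega_p+\omega_{n-p'}+\dots+\omega_{n-1},\qquad p+p'=g-1. \tag{A.1}$$

**Unsplit fields with at least three nonzero labels.** We have $D(\omega_1+\omega_2)=D(\theta)[n]/[3]$. By (A.1), $D\ge D(\theta)$, with equality only on the orbit of $\theta$.

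**Unsplit fields with two nonzero labels.** These are translates of $v\omega_u$ with $n\mid uv$. The dimension is invariant under $u\to n-u$ and under $v\to k-v$. We may take $u\le n/2$ and $v\le k/2$, and in this range it increases with $u$ and $v$.

If $u\ge2$, then $v\ge2$ and $n\ge4$. For $h\ge12$,

$$\frac{D(2\omega_2)}{D(\theta)}=\frac{[n]^2}{[2]^2[3]}\ge\frac{4\cos^2(2\pi/h)}{[3]}>1. \tag{A.2}$$

If $u=1$, then $v\ge n$ and $r\ge2$. For $n=2$ the lowest such weight is $\theta$. For $n=3$ we have $D(3\omega_1)/D(\theta)=[5]/[2]^2>1$ when $h>12$. For generic $n\ge4$ we have $h\ge15$ and $k\ge10$, so

$$\frac{D(4\omega_1)}{D(\theta)}=\frac{[n][n+2][n+3]}{[n-1][2][3][4]}>\frac12\cdot\frac{[6]}{[4]}\cdot\frac{[7]}{[3]}>1.08.$$

The last bound is obtained at $h=15$.

**Split fields.** Let $s=s_\lambda\ge2$. Concavity gives $D(\lambda)\ge D(0_s)$, so we must show $D(0_s)>sD(\theta)$. For $n=2$ and $n=3$, the ratio $D(R)/nD(\theta)$ equals respectively

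$$\frac1{2\sin(3\pi/h)},\qquad\frac{\sqrt3}{8\sin^2(2\pi/h)\sin(4\pi/h)}.$$

These exceed $1$ for $h>18$ and $h>12$. Now let $n\ge4$.

For $s=2$ or $3$, a generic model has $h\ge18$. Closing a gap if $s=3$, we get $D(0_s)\ge D(\frac ks\omega_{n/s})\ge D(3\omega_2)$. Moreover,

$$\frac{D(3\omega_2)}{D(2\omega_2)}=\frac{[n+1][n+2]}{[3][4]}\ge\frac{[5][6]}{[3][4]}>2.$$

With (A.2), this settles $s=2$. For $s=3$ we have $n\ge6$, and the ratio (A.2) exceeds $[6]^2/12>2$, which suffices.

For $s\ge4$ we use (A.1) with $g=4$. The candidates, up to conjugation, have dimensions

$$D_4=D(\omega_1+\omega_2+\omega_{n-1})=\frac{[n]^2([n]^2-[2]^2)}{[3]},\qquad D(\omega_1+\omega_2+\omega_3)=D_4\,\frac{[n]^2-1}{[4]^2-1}\ge D_4.$$

Hence $D(0_s)/D(\theta)>([n]^2-4)/3$. We have $[n]^2>0.68n^2$ for $r\ge2$ and $[n]^2>0.40n^2$ for $r=1$. So this bound exceeds $n\ge s$ when $r\ge2$, $n\ge6$, and when $r=1$, $n\ge9$.

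There remain $n=4$ with $h\ge20$, $n=5$ with $h\ge15$, and $n=7$ with $h=14$. In these cases $s=n$ and $0_s=R$. The dimension

$$D(R)=\prod_{j=1}^{n-1}\left(\frac{\sin(\pi j/n)}{\sin(\pi j/h)}\right)^{n-j}$$

increases with $h$ and exceeds $1000$ at each of the three lowest values. On the other hand, $nD(\theta)<n(n^2-1)\le336$. ∎
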